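# Tension restores the maximum principle for clamped plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every bounded connected $C^1$ domain, in every dimension, the Green function of $\Delta^2-\gamma\Delta$ with clamped boundary conditions is positive for all large $\gamma$. The threshold does not depend on the load, and it depends on the domain only through the scale at which the boundary is flat. The theorem extends to Reifenberg flat domains and to products of any order with independent parameters. On a ball we prove positivity under every tension and under every compression below the buckling load. This interval is maximal.

## 1. The problem and the results

A clamped plate under tension $\gamma$ and load $f$ satisfies

$$\Delta^2u-\gamma\Delta u=f\ \text{ in }\Omega,\qquad u\in H^2_0(\Omega).\tag{1}$$

The problem is *positivity preserving* if $f\ge0$ implies $u\ge0$. For $\gamma=0$ this holds on balls (Boggio [3]). The Boggio–Hadamard conjecture that it holds on all convex domains was disproved by Duffin [5] and Garabedian [8]. Since $-\Delta$ has a maximum principle, one asks whether enough tension restores the property.

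### Previous results

* In one dimension, (1) is positivity preserving for all $\gamma\ge0$ (Owen; see [13]) and for compression up to the buckling load (Grunau [10]).
* On balls, it is positivity preserving for small $|\gamma|$ (Grunau and Sweers [12]; see also [2]). Laurençot and Walker [13] treated all $\gamma\ge0$ for *radial* loads.
* Cassani and Tarsia [4] proved positivity at large tension on smooth domains in dimensions 2 and 3, and also treated operators of higher order. In the formulation recorded in [7, §1], their threshold is $\gamma_0(f,\Omega)$.
* Eichmann and Schätzle [7] treated all dimensions. If $\partial\Omega\in C^4$, $f\ge0$ and $\int f\ge\tau\|f\|_\infty>0$, then $u>0$ for $\gamma\ge\gamma_0(\Omega,\tau)$.

The last threshold is not controlled when the load concentrates. It therefore does not show that (1) is positivity preserving for any value of $\gamma$. Eichmann [6, §4] lists as open problems the control of the threshold and its computation in examples, and notes that the known results do not readily give it for the ball.

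### New results

An open set $\Omega\subset\mathbb R^n$ is **$(\delta,R)$-flat** (in the sense of Reifenberg) if for all $z\in\partial\Omega$ and $0<r\le R$ there is a unit vector $\nu=\nu(z,r)$ with

$$\{x\in B(z,r):(x-z)\cdot\nu>\delta r\}\subset\Omega\cap B(z,r)\subset\{x:(x-z)\cdot\nu>-\delta r\}.\tag{2}$$

**Theorem 1.** *Let $n,m\ge2$. There is $\delta=\delta(n,m)>0$ with the following property. Let $\Omega\subset\mathbb R^n$ be bounded, connected and $(\delta,R)$-flat, and let $\gamma_2,\dots,\gamma_m\ge(\delta R)^{-2}$. Then the Green function of*

$$(-\Delta)(\gamma_2-\Delta)\cdots(\gamma_m-\Delta)\quad\text{on }H_0^m(\Omega)$$

*satisfies $G(x,y)>0$ for all $x\ne y$ in $\Omega$. Hence every nonzero load $0\le f\in L^2(\Omega)$ gives a strictly positive solution.*

**Corollary 2.** *Let $\Omega$ be a bounded connected open set. Problem (1) has a positive Green function in each of the following cases:*

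1. *$\Omega$ is a $C^1$ domain and $\gamma\ge\gamma_0(\Omega)$;*
2. *$\Omega$ has interior and exterior tangent balls of radius $\rho$ at every boundary point, and $\gamma\ge C_n\rho^{-2}$.*

*In both cases the first eigenvalue of $\Delta^2-\gamma\Delta$ is simple and has a positive eigenfunction.*

Indeed, a bounded $C^1$ domain is $(\delta,R)$-flat for some $R$, and a domain as in case 2 is $(\delta,2\delta\rho)$-flat. The last assertion is Jentzsch's theorem for a compact self-adjoint operator with positive kernel. In case 2 the threshold is independent of the diameter and topology of $\Omega$.

**Theorem 3.** *Let $B$ be the unit ball of $\mathbb R^n$, $n\ge2$, and let $p\ge1$ be an integer. Let $\Lambda=j_{n/2+p-1,1}^2$ be the first Dirichlet eigenvalue of the unit ball of $\mathbb R^{n+2p}$.*

*For every $\gamma>-\Lambda$, the operator $(-\Delta)^p(\gamma-\Delta)$ is coercive on $H_0^{p+1}(B)$, and its Green function is positive and nonincreasing in $\gamma$. At $\gamma=-\Lambda$ uniqueness fails. For $\gamma$ slightly below $-\Lambda$, the load $f=1$ has a solution with negative mean.*

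For $p=1$, $\Lambda$ is the buckling load. Thus the threshold $\gamma_f(B)$ defined in [6] equals $-\Lambda$ for every $f\ge0$.

The boundary hypothesis in Corollary 2 cannot be replaced by convexity, and the order $\rho^{-2}$ is optimal.

**Proposition 4.** *Let $n=2$.*

1. *On a triangle with a sufficiently small angle, (1) is positivity preserving for no $\gamma\ge0$.*
2. *There is $c>0$ such that, for each $\rho>0$, some domain as in Corollary 2(2) fails to be positivity preserving for all $0\le\gamma\le c\rho^{-2}$.*

### Method

The starting point is the idea of Gérard-Varet and Paul [9] for deriving boundary layers. They factor the symbol in the normal frequency, sort the roots by size to obtain a limit operator at each scale, and build the layers from the decaying roots.

For our operators, each decaying root generates a *positive* convolution semigroup. The factorization therefore gives a positive half-space Green function for every limit operator (§3). The associated boundary layer profile gives a Hopf lemma that is uniform across all scales (§4). A continuity argument then removes the dependence on the global geometry (§6).

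Blowing up Green functions to a half-space is an idea of Grunau and Robert [11]. The iteration in §4 follows the compactness method of Avellaneda and Lin [1]. Because we use compactness, $\delta(n,m)$ is not explicit.

## 2. A compact family of operators

Write $B_r=B(0,r)$, $H=\{x_n>0\}$ and $\|\cdot\|_U=\|\cdot\|_{L^2(U)}$. Functions in $H_0^q(\Omega)$ are extended by zero. Constants may depend on $n$ and $m$.

Let $\mathcal P=[0,\infty]^{m-1}$, a compact space. For $\varepsilon=(\varepsilon_2,\dots,\varepsilon_m)\in\mathcal P$ put $a_j=1/(1+\varepsilon_j)$, $b_j=1-a_j$, and

$$L_\varepsilon=-\Delta\prod_{j=2}^m(a_j^2-b_j^2\Delta)=\sum_{l=1}^m c_l(-\Delta)^l,\qquad E_\varepsilon(v)=\sum_l c_l\|\nabla^lv\|_{\mathbb R^n}^2 .$$

The order of $L_\varepsilon$ is $2q$, where $q=q(\varepsilon)=1+\#\{j:\varepsilon_j>0\}$. The coefficients $c_l\ge0$ are continuous in $\varepsilon$, and $2^{1-m}\le\sum c_l\le1$. The operator of Theorem 1 is a positive multiple of $L_\varepsilon$ with $\varepsilon_j=\gamma_j^{-1/2}$.

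If $v\in H^q(\mathbb R^n)$ vanishes on a ball $B'$, the iterated Poincaré inequality gives, uniformly in $\varepsilon$,

$$\|v\|^2_{H^1(B_T)}\le C(T,B')\,E_\varepsilon(v).\tag{3}$$

Call $u$ an **$(\Omega,\varepsilon)$-solution in $U$** if $L_\varepsilon u=0$ in $U\cap\Omega$ and $\chi u\in H_0^q(\Omega)$ for all $\chi\in C_c^\infty(U)$. In that case $u(z+r\,\cdot)$ is an $((\Omega-z)/r,\varepsilon/r)$-solution.

Throughout, $D$ denotes an open half-space or $\mathbb R^n$. We write $\Omega_k\to D$ in $U$ if each compact subset of $U\cap D$ eventually lies in $\Omega_k$, and each compact subset of $U\setminus\overline D$ eventually misses $\Omega_k$. We omit $U$ when $U=\mathbb R^n$.

**Lemma 5.**

(a) *If $u$ is an $(\Omega,\varepsilon)$-solution in $U$ and $\chi\in C_c^\infty(U)$, $0\le\chi\le1$, then*
$$E_\varepsilon(\chi^mu)+\|\chi^mu\|_{H^1}^2\le C_\chi\|u\|^2_{\operatorname{supp}\chi}.$$

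(b) *If $L_\varepsilon h=0$ in $B(x,r)$, then $|\partial^\alpha h(x)|\le C_{\alpha,r}\|h\|_{B(x,r)}$. The constants in (a) and (b) are independent of $\varepsilon$ and $\Omega$.*

(c) *Let $\Omega_k\to D$ in $U$ and $\varepsilon^k\to\varepsilon$. Let $u_k$ be $(\Omega_k,\varepsilon^k)$-solutions in $U$, bounded in $L^2_{\rm loc}(U)$. Then a subsequence converges in $L^2_{\rm loc}(U)$ and in $C^\infty_{\rm loc}(U\cap D)$ to a $(D,\varepsilon)$-solution in $U$.*

*Proof.* (a) Fix $1\le l\le q$ and set $I_i=\|\chi^{m-l+i}\nabla^iu\|_{\operatorname{supp}\chi}$ for $0\le i\le l$. Integration by parts gives $I_i^2\le CI_{i-1}(I_i+I_{i+1})$ for $0<i<l$. Hence $I_i\le\eta I_l+C_\eta I_0$ for $i<l$ and every $\eta>0$. By Leibniz's rule,

$$\int\nabla^lu\cdot\nabla^l(\chi^{2m}u)\ge\tfrac12I_l^2-CI_0^2\ge c\|\nabla^l(\chi^mu)\|_{\mathbb R^n}^2-C'\|u\|^2_{\operatorname{supp}\chi}.$$

Multiply by $c_l$ and sum over $l$. The left side sums to zero by the equation. Now use (3).

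(b) By ellipticity $h$ is smooth. Apply (a) successively to its derivatives, and use Sobolev embedding.

(c) Convergence follows from (a), (b) and Rellich's theorem. With $q=q(\varepsilon)$ we have $c_q(\varepsilon^k)\to c_q(\varepsilon)>0$, so the limit $u$ lies in $H^q_{\rm loc}(U)$. It vanishes outside $\overline D$, so $\chi u\in H_0^q(D)$. The equation passes to the limit in distributions. ∎

By boundary regularity for the Dirichlet problem, a $(D,\varepsilon)$-solution is smooth on $U\cap\overline D$. With $\nu$ the inner normal of $D$, define

$$\ell_xu=u(x)\quad(x\in D),\qquad \ell_xu=\partial_\nu^qu(x)\quad(x\in\partial D).$$

Since the normal derivatives of order less than $q$ vanish on $\partial D$, Taylor's formula at $x\in\partial D$ reads

$$u(x+w)=\frac{\ell_xu}{q!}(w\cdot\nu)_+^q+O(|w|^{q+1}).\tag{4}$$

**Green functions.** For bounded $\Omega$, let $\mathcal Gf\in H_0^q(\Omega)$ solve $L_\varepsilon u=f$ in $\Omega$. Given $y\in\Omega$, cut off a fundamental solution with pole $y$. This gives $F\in L^1$, compactly supported in $\Omega$, with $L_\varepsilon F=\delta_y+\psi$ and $\psi\in C_c^\infty(\Omega)$. The Green function is $G(\cdot,y)=F-\mathcal G\psi$.

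It is symmetric and smooth off the diagonal of $\Omega\times\Omega$, and $G(\cdot,y)$ is an $(\Omega,\varepsilon)$-solution in $\mathbb R^n\setminus\{y\}$. We have $\mathcal Gf(y)=\int G(x,y)f(x)\,dx$ if $f\in C_c^\infty(\Omega)$, and also if $f\in L^2$ vanishes near $y$.

## 3. The half-space

Fix $\varepsilon\in\mathcal P$ and write $L_\varepsilon=c_q\prod_{j=1}^q(\kappa_j^2-\Delta)$ with $0\le\kappa_j<\infty$. Put $x=(x',t)$ and take the Fourier transform in $x'$. The operator factors as

$$c_q\prod_{j=1}^q(\omega_j-\partial_t)\prod_{j=1}^q(\omega_j+\partial_t),\qquad\omega_j=\sqrt{|\xi|^2+\kappa_j^2}.\tag{5}$$

The second product carries the decaying roots. Its fundamental solution supported in $t\ge0$ is the convolution in $t$ of the functions $e^{-\omega_jt}\mathbf 1_{t>0}$. For $t>0$ it equals

$$\widehat K(\xi,t)=t^{q-1}\int_\Sigma e^{-t\sum\theta_j\omega_j}\,d\theta=\frac{t^{q-1}}{(q-1)!}-\frac{t^q}{q!}\sum_j\omega_j+O(t^{q+1}).\tag{6}$$

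Here $\Sigma=\{\theta_j\ge0,\ \sum\theta_j=1\}$ carries Lebesgue measure of total mass $1/(q-1)!$.

The classical subordination formula is

$$e^{-t\omega_j}=\frac t{\sqrt{4\pi}}\int_0^\infty e^{-\tau|\xi|^2}e^{-\tau\kappa_j^2-t^2/4\tau}\,\tau^{-3/2}\,d\tau.\tag{7}$$

It shows that the inverse transform $K(\cdot,t)$ is a positive mixture of centred Gaussians. So $K$ is positive and continuous on $H$, and $\int K(x',t)\,dx'\le t^{q-1}$. Set $K=0$ outside $H$, and define

$$\Gamma(x,y)=c_q^{-1}\int_HK(x-z)K(y-z)\,dz,\qquad \Gamma f=\int\Gamma(\cdot,y)f(y)\,dy .$$

The kernel $\Gamma$ is positive and lower semicontinuous on $H\times H$. It therefore has a positive lower bound on each compact subset of $H\times H$.

**Lemma 6.**

(a) *Let $f\in L^2$ have compact support. Suppose that $u\in H^q_{\rm loc}(\mathbb R^n)$ vanishes outside $H$, that $\nabla^qu\in L^2$, and that $L_\varepsilon u=f$ in $H$. Then $u=\Gamma f$.*

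(b) *Let $x\in\partial H$. Then $\ell_x\Gamma(\cdot,y)=c_q^{-1}K(y-x)$ for $y\in H$, and $\ell_x\Gamma f=c_q^{-1}\int K(y-x)f(y)\,dy$ for $f\in C_c^\infty(H)$.*

(c) *There is a continuous $J>0$ on $\mathbb R^{n-1}\setminus\{0\}$ such that, for $\psi\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$,*
$$\frac{d^q}{dt^q}\Big|_{t=0+}\int K(x',t)\psi(x')\,dx'=\int J\psi .$$

*Proof.* (a) By Poincaré's inequality in $t$, we have $u\in H^q(\{t<T\})$ for every $T$. For almost every $\xi\ne0$, the function $\hat u(\xi,\cdot)$ lies in $H_0^q(0,\infty)$, because $\nabla^qu\in L^2$. The operator (5) maps it to $\hat f(\xi,\cdot)$ on $(0,\infty)$.

By coercivity this ODE has only one solution in $H_0^q(0,\infty)$. Inverting the two products in (5) in turn gives

$$\hat u(\xi,t)=c_q^{-1}\int_0^t\widehat K(\xi,t-r)\int_r^\infty\widehat K(\xi,s-r)\hat f(\xi,s)\,ds\,dr .$$

This is the transform of $\Gamma f$.

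(b) For $0\le t\le s/2$, the transform of $c_q\Gamma((\cdot,t),(0,s))$ is $\int_0^t\widehat K(\xi,t-r)\widehat K(\xi,s-r)\,dr$. Its $t$-derivatives are bounded by polynomials in $|\xi|$ times $e^{-s|\xi|/2}$, locally uniformly in $s>0$. We may therefore differentiate the inverse transform under the integral sign. By (6), the $q$-th derivative at $t=0$ is $\widehat K(\xi,s)$. Both formulas follow.

(c) By (6), the derivative is the pairing of $\psi$ with the inverse transform of $-\sum\omega_j=\lim_{t\downarrow0}\sum(e^{-t\omega_j}-1)/t$. Since $\psi$ vanishes near $0$, formula (7) gives the claim with

$$J(x')=\sum_j\int_0^\infty(4\pi\tau)^{-n/2}e^{-|x'|^2/4\tau-\tau\kappa_j^2}\,\frac{d\tau}\tau .\qquad∎$$

**The boundary layer profile.** Let $\mu_j=b_j^{-1}e^{-a_jt/b_j}\mathbf 1_{t>0}\,dt$ if $b_j>0$, and let $\mu_j$ be the unit mass at $0$ if $b_j=0$. Define

$$\varphi_\varepsilon=t_+*\mu_2*\cdots*\mu_m .$$

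For $m=2$ and $0<\varepsilon<\infty$, this is a multiple of $t-\varepsilon+\varepsilon e^{-t/\varepsilon}$ on $t>0$. We use four properties.

* $\varphi_\varepsilon$ vanishes for $t\le0$, and is positive and increasing for $t>0$.
* It is jointly continuous in $(\varepsilon,t)\in\mathcal P\times\mathbb R$, because the $\mu_j$ depend vaguely continuously on $\varepsilon$.
* $\varphi_\varepsilon(x_n)$ is an $(H,\varepsilon)$-solution with $\ell_0\varphi_\varepsilon=\prod_{b_j>0}b_j^{-1}>0$, because $\partial_t^2\prod(a_j+b_j\partial_t)\varphi_\varepsilon$ is the unit mass at $0$.
* $\varphi_\varepsilon(r\,\cdot)$ is a positive multiple of $\varphi_{\varepsilon/r}$.

## 4. A Hopf lemma that is stable under singular limits

Call $(\Omega_k)$ a **flat sequence** if each $\Omega_k$ is bounded and $(\delta_k,R_k)$-flat, with $\delta_k\to0$ and $R_k\to\infty$.

If also $0\in\overline{\Omega_k}$, then a subsequence converges to some $D$. The limit is $\mathbb R^n$ if $\operatorname{dist}(0,\partial\Omega_k)\to\infty$. If these distances stay bounded, it is a half-space: apply (2) at a nearest boundary point with $r=\min(R_k,\delta_k^{-1/2})$.

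**Proposition 7.** *Let $\Omega_k\to D$ be a flat sequence, let $\varepsilon^k\to\varepsilon$, and let $\Omega_k\ni x_k\to x$. Let $u_k$ be $(\Omega_k,\varepsilon^k)$-solutions in a fixed neighbourhood of $x$, converging there in $L^2_{\rm loc}$ to $u$. If $\ell_xu>0$, then $u_k(x_k)>0$ for large $k$.*

*If moreover $v_k\to v$ is another such sequence of solutions, with $\ell_xv$ of any sign, then*

$$v_k(x_k)/u_k(x_k)\to\ell_xv/\ell_xu.\tag{8}$$

*Proof.* Statement (8) follows by applying the first assertion to $\pm(v_k-su_k)$, $s\in\mathbb R$. For $x\in D$ the first assertion follows from Lemma 5. So assume $x\in\partial D$.

Steps 1–3 concern arbitrary $\varepsilon\in\mathcal P$. Let $\Phi_\varepsilon$ be the positive multiple of $w\mapsto\varphi_\varepsilon(w_n)$ with $\|\Phi_\varepsilon\|_{B_1}=1$.

**Step 1.** *There are $\theta_0\in(0,\frac12)$ and $M\ge1$ with the following property. For every $\varepsilon$ and every $(H,\varepsilon)$-solution $h$ in $B_1$ with $\|h\|_{B_1}\le1$, there are $\theta\in[\theta_0,\frac12]$ and $|\beta|\le M$ such that*

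$$\|h-\beta\Phi_\varepsilon\|_{B_\theta}<\tfrac1{10}\|\Phi_\varepsilon\|_{B_\theta}.\tag{9}$$

Otherwise take counterexamples $(\varepsilon^i,h_i)$ for $\theta_0=1/i$ and $M=i$. By Lemma 5, a subsequence converges to some $(\varepsilon,h)$. Put $\beta=\ell_0h/\ell_0\Phi_\varepsilon$. By (4), inequality (9) holds for the limit with some small $\theta>0$. It then holds for large $i$ with the same $\theta$ and $\beta$, a contradiction.

We now fix a tolerance $\eta$. Let $C_*$ be the constant in Lemma 5(b) for $\alpha=0$ and $r=\theta_0/8$. Let $c_*=\min_{\varepsilon\in\mathcal P}\Phi_\varepsilon(\theta_0e_n/8)>0$. Choose

$$0<\eta<\min\{1/(2M),\,c_*/C_*\}.$$

For nonzero $v,w\in L^2(U)$ put

$$\angle_U(v,w)=\Big\|\frac v{\|v\|_U}-\frac w{\|w\|_U}\Big\|_U\le\frac{2\|v-w\|_U}{\|w\|_U}.$$

For each flat domain, fix any choice of the vectors $\nu(z,r)$. Say that an $(\Omega,\varepsilon)$-solution $v$ in $B(z,r)$ is *aligned at $(z,r)$* if it is nonzero there and

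$$\angle_{B(z,r)}\big(v,\ \varphi_\varepsilon((\cdot-z)\cdot\nu(z,r))\big)\le\eta .$$

This notion is invariant under rigid motions and rescaling.

**Step 2.** *There is $\delta_*\in(0,\theta_0/8]$ such that, if $\Omega$ is $(\delta_*,r)$-flat and $v$ is aligned at $(z,r)$, then $v$ is aligned at $(z,\theta r)$ for some $\theta\in[\theta_0,\frac12]$.*

Otherwise take counterexamples $(\Omega_i,\varepsilon^i,v_i)$ with flatness constants tending to $0$. Normalize so that $z=0$, $r=1$, $\nu_i(0,1)=e_n$ and $\|v_i\|_{B_1}=1$. Then $\Omega_i\to H$ in $B_1$. A subsequence converges to an $(H,\varepsilon)$-solution $v$ with $\|v-\Phi_\varepsilon\|_{B_1}\le\eta$.

Apply Step 1 to $(v-\Phi_\varepsilon)/\eta$. We obtain

$$\|v-(1+\eta\beta)\Phi_\varepsilon\|_{B_\theta}<\tfrac\eta{10}\|\Phi_\varepsilon\|_{B_\theta},\qquad1+\eta\beta\ge\tfrac12 .$$

Thus $\angle_{B_\theta}(v,\Phi_\varepsilon)\le2\eta/5$. Comparing (2) at the radii $1$ and $\theta$ shows that $\nu_i(0,\theta)\to e_n$. So $v_i$ is aligned at $(0,\theta)$ for large $i$, a contradiction.

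**Step 3.** *Let $\Omega$ be $(\delta_*,r)$-flat, let $y\in\Omega$, and let $z$ be a nearest boundary point to $y$. If $d=|y-z|\le r/4$ and $v$ is aligned at $(z,r)$, then $v(y)>0$.*

By iterating Step 2 we may assume $\theta_0r/4\le d\le r/4$. Normalize as in Step 2. Since $B(y,d)\subset\Omega\cap B_1$, condition (2) gives $y_n\ge d-\delta_*\ge\theta_0/8$. Hence $B(y,\theta_0/8)\subset\Omega\cap H\cap B_1$, and $L_\varepsilon(v-\Phi_\varepsilon)=0$ on this ball. Therefore

$$v(y)\ge\Phi_\varepsilon(y)-C_*\eta\ge c_*-C_*\eta>0 .$$

**Step 4.** Return to the sequence in the statement, and let $\nu$ be the inner normal of $D$. By (4) and $\ell_xu>0$,

$$\angle_{B(x,r)}\big(u,\varphi_\varepsilon((\cdot-x)\cdot\nu)\big)\to0\quad\text{as }r\to0 .$$

Fix a small $r$ for which this quantity is less than $\eta$. Let $z_k\in\partial\Omega_k$ be nearest to $x_k$. Since $\Omega_k\to D$, we have $z_k\to x$ and $\nu_k(z_k,r)\to\nu$. So $u_k$ is aligned at $(z_k,r)$ for large $k$, and Step 3 applies. ∎

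## 5. Limits of Green functions

In this section $\Omega_k\to D$ is a flat sequence and $\varepsilon^k\to\varepsilon$. **If $D=\mathbb R^n$, we assume $\varepsilon=0$.** Let $\mathcal G_k$ and $G_k$ be the Green operator and Green function of $(\Omega_k,\varepsilon^k)$.

If $D$ is a half-space, choose coordinates so that $D=H$, and let $\Gamma$ be as in §3. If $D=\mathbb R^n$, let $\Gamma$ be the Newtonian kernel for $n\ge3$, and let $\Gamma\equiv1$ for $n=2$.

**Lemma 8.** *There is a bounded sequence $\sigma_k>0$ such that $\sigma_k\mathcal G_kf\to\Gamma f$ in $L^2_{\rm loc}(\mathbb R^n)$ for every compactly supported $f\in L^2$.*

*Proof.* Put $u_k=\mathcal G_kf$, so that $E_{\varepsilon^k}(u_k)=\int fu_k$.

If $D=H$, take $\sigma_k=1$. By (3), the energies and local $H^1$ norms are bounded. Every subsequential limit satisfies the hypotheses of Lemma 6(a), and so equals $\Gamma f$.

If $D=\mathbb R^n$, then $c_1(\varepsilon^k)\to1$. For $n\ge3$ take $\sigma_k=1$. Sobolev's inequality bounds $\nabla u_k$ in $L^2$ and $u_k$ in $L^{2n/(n-2)}$. Every limit solves $-\Delta u=f$, and equals $\Gamma f$ by Liouville's theorem.

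For $D=\mathbb R^2$, let $f_0=\mathbf 1_{B_1}/\pi$, $w_k=\mathcal G_kf_0$ and $\sigma_k^{-1}=\int f_0w_k=E_{\varepsilon^k}(w_k)$. If $\psi\in C_c^\infty$ equals $1$ on $B_1$, the Cauchy–Schwarz inequality gives, for large $k$,

$$\sigma_k\le E_{\varepsilon^k}(\psi)\to\|\nabla\psi\|^2_{\mathbb R^2}.$$

In the plane the right side can be made arbitrarily small, so $\sigma_k\to0$. The function $\sigma_kw_k$ has mean $1$ on $B_1$ and energy $\sigma_k$. Hence it tends to $1$ in $H^1_{\rm loc}$.

By symmetry, the mean of $v_k=\sigma_ku_k$ on $B_1$ is $\int f\sigma_kw_k$, which tends to $\int f$. Poincaré's inequality now gives

$$E_{\varepsilon^k}(v_k)=\sigma_k\int fv_k\le C\sigma_k(1+\|\nabla v_k\|_{\mathbb R^2}).$$

Thus $\nabla v_k\to0$ in $L^2$, and $v_k\to\int f=\Gamma f$. ∎

**Proposition 9.** *Let $\Omega_k\ni y_k\to y$.*

(a) *There are $\lambda_k>0$ such that $\lambda_kG_k(\cdot,y_k)\to g$ in $L^2_{\rm loc}(\mathbb R^n\setminus\{y\})$. Here $g$ is a $(D,\varepsilon)$-solution in $\mathbb R^n\setminus\{y\}$, and $\ell_xg>0$ for every $x\in\overline D\setminus\{y\}$.*

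(b) *Let $\Omega_k\setminus\{y_k\}\ni x_k\to x$. If $x\ne y$ or $y\in D$, then $G_k(x_k,y_k)>0$ for large $k$.*

*Proof.* (a) If $y\in D$, put $\lambda_k=\sigma_k$. If $y\in\partial D$, fix a nonzero $0\le f_0\in C_c^\infty(D)$ and put $\lambda_k=\ell_y(\Gamma f_0)/\mathcal G_kf_0(y_k)$. This is positive for large $k$, by Lemmas 6(b) and 8 and Proposition 7.

Let $f\in L^2$ have compact support not containing $y$. Lemma 8 gives

$$\lambda_k\int G_k(x,y_k)f(x)\,dx=\lambda_k\mathcal G_kf(y_k)\to\ell_y\Gamma f,$$

by Lemma 5 if $y\in D$ and by (8) if $y\in\partial D$. By the uniform boundedness principle, $\lambda_kG_k(\cdot,y_k)$ is bounded in $L^2_{\rm loc}(\mathbb R^n\setminus\{y\})$.

Lemma 5(c) now applies. Testing with $f\in C_c^\infty(D\setminus\{y\})$ identifies every subsequential limit as

$$g=\Gamma(\cdot,y)\quad(y\in D),\qquad g=c_q^{-1}K(\cdot-y)\quad(y\in\partial D).$$

In particular $g$ is a solution, so it is smooth on $\overline D\setminus\{y\}$. It is positive in $D\setminus\{y\}$. At $x\in\partial D\setminus\{y\}$, we have $\ell_xg>0$ by Lemma 6(b) in the first case and Lemma 6(c) in the second.

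(b) If $x\ne y$, combine (a) with Proposition 7.

Suppose $x=y\in D$. After translations we may assume $y_k=y=0$. Fix $r$ with $\overline{B_r}\subset D$. Using Dirichlet inverses on $B_r$ and the coefficients belonging to $\varepsilon^k$, define

$$F_k=(-\Delta)^{-1}\prod_j(a_j^2-b_j^2\Delta)^{-1}\delta_0 ,$$

where $\delta_0$ is the unit mass at $0$. A factor with $b_j=0$ is the identity.

Each inverse preserves positive radial measures. Each is bounded in total mass uniformly in $k$, since $\max(a_j,b_j)\ge\frac12$. So $F_k$ is nonnegative, radial, superharmonic and bounded in $L^1(B_r)$. It is therefore radially nonincreasing, and $F_k(w)\le C|w|^{-n}$.

The function $h_k=\sigma_k(G_k(\cdot,0)-F_k)$ satisfies $L_{\varepsilon^k}h_k=0$ in $B_r$. By (a), it is bounded in $L^2_{\rm loc}(B_r\setminus\{0\})$. Take $\chi\in C_c^\infty(B_r)$ equal to $1$ on $B_{3r/4}$. By Lemma 5(b), $L_{\varepsilon^k}(\chi h_k)$ is bounded in $L^2$. Testing with $\chi h_k$ and using (3) bounds $\chi h_k$ in $L^2$. Hence $|\nabla h_k|\le C$ on $B_{r/2}$.

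Fix $w$ with $0<|w|<r/2$. For large $k$ we have $|x_k|\le|w|$, so $F_k(x_k)\ge F_k(w)$. Thus

$$\sigma_kG_k(x_k,0)\ge\sigma_kG_k(w,0)-2C|w|\ \longrightarrow\ g(w)-2C|w| .$$

The function $g=\Gamma(\cdot,0)$ has a positive lower bound near $0$. So the right side is positive when $|w|$ is small. ∎

## 6. Proof of Theorem 1

We need a form of Carleson's estimate for harmonic functions. We include the classical argument to show that the constant is local.

**Lemma 10.** *Let $\Omega$ be $(10^{-3},100)$-flat, with $\Omega=\mathbb R^n$ allowed, and let $0\in\overline\Omega$. Let $v\ge0$ be continuous in $B_{50}$, harmonic in $\Omega\cap B_{50}$ and zero outside $\Omega$. Then $\|v\|_{B_2}\le A_0\|v\|_{B_1}$ with $A_0=A_0(n)$.*

*Proof.* Let $d(w)=\min(1,\operatorname{dist}(w,\partial\Omega))$ and $Z=\{w\in\Omega\cap B_7:d(w)\ge\frac12\}$. The set $Z$ lies in a convex subset of $B_7$ whose $\frac14$-neighbourhood is in $\Omega$. To see this, use (2) with $r=20$ at a point of $\partial\Omega\cap B_8$, if there is one. By Harnack's inequality, $v$ is comparable on $Z$ to a single number $V$.

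If $w\in\Omega\cap B_7$ has $d=d(w)<\frac12$, let $z$ be a nearest boundary point and put $w'=z+3d\,\nu(z,8d)$. By (2), we have $d(w')\ge2d$ and $|w-w'|\le4d$, and the segment $[w,w']$ stays at distance at least $d/2$ from $\partial\Omega$.

Starting from $w\in\Omega\cap B_3$, we reach $Z$ after at most $\log_2(1/d(w))$ such steps, of total length less than $4$. Harnack's inequality gives $N=N(n)>0$ with

$$C^{-1}d^NV\le v\le Cd^{-N}V\quad\text{in }\Omega\cap B_3 .$$

The set $\Omega\cap B_1$ contains a ball of radius $\frac1{20}$ on which $d\ge\frac1{20}$. So $\|v\|_{B_1}\ge cV$.

Let $w$ maximize $(3-|w|)^Nv(w)$ on $\overline{B_3}$, and put $s=3-|w|$. We may assume that the maximum is positive. Then $v\le2^Nv(w)$ on $B(w,s/2)$. The function $v$ is subharmonic and vanishes on a fixed fraction of each ball centred on $\partial\Omega$. Iterating the mean value inequality therefore gives

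$$v(w)\le C(d(w)/s)^\alpha\,2^Nv(w)\quad\text{if }d(w)<s/4,$$

with $\alpha=\alpha(n)>0$. Hence $d(w)\ge cs$, and so $s^Nv(w)\le CV$. This gives $v\le CV$ on $B_2$. ∎

Suppose that Theorem 1 is false. Take counterexamples with $\delta=\delta_k\to0$, and dilate them so that $R_k=\delta_k^{-1/2}$. We obtain a flat sequence of connected domains $\Omega_k$, parameters $\varepsilon^k\in(0,\delta_k^{1/2}]^{m-1}$, and points $x_k\ne y_k$ in $\Omega_k$ with

$$G_k(x_k,y_k)\le0 .\tag{10}$$

We pass to subsequences freely.

**Step 1: $|x_k-y_k|\to\infty$.** Suppose that these distances are bounded. Translate so that $y_k=0$, and put $d_k=\operatorname{dist}(0,\partial\Omega_k)$.

If $d_k\to\infty$, then $\Omega_k\to\mathbb R^n$, and Proposition 9(b) contradicts (10).

If $d_k$ is bounded, dilate by $1/\rho_k$, where $\rho_k=|x_k|+d_k$. Since $\rho_k$ is bounded, the new domains still form a flat sequence. They converge to a half-space $D$, and $\varepsilon^k/\rho_k$ converges in $\mathcal P$. In the new units $|x_k|+d_k=1$. So either $\lim x_k\ne0$, or $d_k\to1$ and $0\in D$. Again Proposition 9(b) contradicts (10).

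**Step 2: deformation to the Laplacian.** Fix a large $k$. For $t\in[0,1]$, let $u^t$ be the Green function of $(\Omega_k,t\varepsilon^k)$ with pole $y_k$.

The map $t\mapsto u^t$ is continuous into $L^2(\mathbb R^n\setminus B(y_k,2))$. To see this, let $t_i\to t$ and $f\in L^2$. The solutions with load $f$ and parameters $t_i\varepsilon^k$ are bounded in $H_0^q(\Omega_k)$, where $q=q(t\varepsilon^k)$. By uniqueness they converge weakly to the solution with parameter $t\varepsilon^k$. If $f$ vanishes on $B(y_k,1)$, their values at $y_k$ converge, by Lemma 5(b). Hence $u^{t_i}\rightharpoonup u^t$ in $L^2(\mathbb R^n\setminus B(y_k,1))$. Lemma 5(a) and Rellich's theorem give strong convergence outside $B(y_k,2)$.

Let $S_k=\{x\in\overline{\Omega_k}:|x-y_k|\ge100\}$, which contains $x_k$. On the compact set $[0,1]\times S_k$ define the continuous function

$$\Psi_k(t,x)=(A_0+1)\|u^t\|_{B(x,1)}-\|u^t\|_{B(x,2)}-k\,\|(u^t)^-\|_{B(x,1)},$$

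where $u^-=\max(-u,0)$.

The function $u^0$ is the Green function of $-\Delta$. It is positive in $\Omega_k$, and it vanishes continuously on $\partial\Omega_k$ because (2) implies the exterior density condition. Lemma 10 gives $\Psi_k(0,\cdot)>0$. There are two cases.

* **(I)** $\Psi_k>0$ everywhere. Put $t_k=1$ and $z_k=x_k$.
* **(II)** Otherwise, let $t_k$ be the first time at which $\Psi_k(t,\cdot)$ has a zero, and let $z_k\in S_k$ be such a zero.

In both cases

$$\Psi_k(t_k,\cdot)\ge0\quad\text{on }S_k.\tag{11}$$

Translate so that $z_k=0$. We may assume that $\Omega_k\to D$. Note that $t_k\varepsilon^k\to0$.

**Step 3: the limit.** *Suitable positive multiples $v_k$ of $u^{t_k}$ converge in $L^2_{\rm loc}(B_{99})$ to a $(D,0)$-solution $v\ge0$ with $\|v\|_{B_1}>0$.*

If $y_k$ stays bounded, this is Proposition 9(a), since $|y_k|\ge100$.

Suppose $|y_k|\to\infty$. The function $u^{t_k}$ is real analytic and not identically zero on the connected set $\Omega_k\setminus\{y_k\}$. So we can normalize $\|v_k\|_{B_1}=1$. By (11),

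$$\|v_k\|_{B(x',1)}\le(A_0+1)\|v_k\|_{B(x,1)}\qquad(x\in S_k,\ |x-x'|\le1).$$

Fix $T$. For large $k$, each point of $\overline{\Omega_k}\cap B_T$ is joined to $0$ by a chain of at most $T+4$ steps of length at most $1$, with vertices in $S_k$. If $D=\mathbb R^n$, use the segment. If $D$ is a half-space, first move both endpoints by half its unit inner normal.

Thus $v_k$ is bounded in $L^2_{\rm loc}(\mathbb R^n)$. The last term of $\Psi_k$ and (11) then force $v_k^-\to0$ in $L^2_{\rm loc}$. Lemma 5(c) proves the claim.

**Step 4: contradiction.** The limit $v$ is harmonic in $D\cap B_{99}$. By the strong maximum principle and the classical Hopf lemma, $\ell_xv>0$ for all $x\in\overline D\cap B_{99}$. It follows that

$$v_k>0\quad\text{on }\Omega_k\cap B_1\text{ for large }k,$$

since a convergent sequence of exceptional points would contradict Proposition 7.

In case (I) this contradicts (10). In case (II), the equation $\Psi_k(t_k,0)=0$ becomes $\|v_k\|_{B_2}=(A_0+1)\|v_k\|_{B_1}$. The same identity then holds for $v$, which contradicts Lemma 10 for $D$. This proves $G>0$.

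Finally, let $0\le f\in L^2(\Omega)$ be nonzero. Approximate it in $L^2$ and almost everywhere by nonnegative test functions. Fatou's lemma gives $\mathcal Gf(y)\ge\int G(x,y)f(x)\,dx$ for almost every $y$. The right side is positive and lower semicontinuous. So $\mathcal Gf$ has a positive lower bound on each compact subset of $\Omega$. ∎

## 7. The ball: proof of Theorem 3

On the ball there is an exact radial counterpart of the factorization (5). Using the classical dimension shift for radial Laplacians, it represents the plate as a projection of a membrane in higher dimension.

Let $\widetilde B$ be the unit ball of $\mathbb R^n\times\mathbb R^{2p}$, with points $X=(x,z)$. Let $Y$ be a homogeneous harmonic polynomial of degree $l$ on $\mathbb R^n$. Put $\alpha=n/2+l$ and $A_\alpha=4(t\partial_t^2+\alpha\partial_t)$. Then

$$\Delta_x\big[Y(x)v(|x|^2)\big]=Y(x)(A_\alpha v)(|x|^2),\qquad\Delta_X\big[Y(x)w(|X|^2)\big]=Y(x)(A_{\alpha+p}w)(|X|^2).$$

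Checking on powers of $t$ gives the operator identities

$$\partial_t^pA_\alpha=A_{\alpha+p}\partial_t^p,\qquad A_\alpha^p=4^pt^{1-\alpha}\partial_t^p\,t^{\alpha+p-1}\partial_t^p .$$

Hence, with $w=(-1)^pv^{(p)}$,

$$(-A_\alpha)^p(\gamma-A_\alpha)v=4^pt^{1-\alpha}\partial_t^p\big[t^{\alpha+p-1}(\gamma-A_{\alpha+p})w\big].\tag{12}$$

**Coercivity.** Let $v$ be a polynomial divisible by $(1-t)^{p+1}$. Put $u=Y(x)v(|x|^2)$ and $W=Y(x)w(|X|^2)\in H_0^1(\widetilde B)$. Multiply (12) by $t^{\alpha-1}v$ and integrate by parts $p$ times on $(0,1)$. All boundary terms vanish, and we get

$$\int_B\big(|\nabla^{p+1}u|^2+\gamma|\nabla^pu|^2\big)=c_Y\int_{\widetilde B}\big(|\nabla W|^2+\gamma W^2\big),$$

with $c_Y>0$ independent of $\gamma$. The right side is nonnegative at $\gamma=-\Lambda$.

Finite sums of such $u$, over an orthogonal basis of spherical harmonics, are exactly the polynomials divisible by $(1-|x|^2)^{p+1}$. These are dense in $H_0^{p+1}(B)$. By orthogonality, $\|\nabla^{p+1}u\|_B^2\ge\Lambda\|\nabla^pu\|_B^2$ on that space. This gives coercivity for $\gamma>-\Lambda$.

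**A solution formula.** Let $\gamma>-\Lambda$ and $f=Y(x)g(|x|^2)$, with $g$ a polynomial. Define the polynomial

$$h(t)=\frac{4^{-p}}{(p-1)!}\int_0^1(1-s)^{p-1}s^{\alpha-1}g(st)\,ds .$$

It satisfies $4^pt^{1-\alpha}\partial_t^p[t^{\alpha+p-1}h]=g$.

The equation $(\gamma-A_{\alpha+p})w=h$ has an entire power series solution for each value of $w(0)$. The nonzero entire solutions of the homogeneous equation do not vanish at $t=1$, because $-\gamma$ is not a Dirichlet eigenvalue of $\widetilde B$. So we can arrange $w(1)=0$. Put

$$v(t)=\frac1{(p-1)!}\int_t^1(s-t)^{p-1}w(s)\,ds .$$

Then $(-1)^pv^{(p)}=w$, and $v^{(i)}(1)=0$ for $0\le i\le p$. By (12), $u=Y(x)v(|x|^2)$ is the solution with load $f$. Polar coordinates in $z$ turn these formulas into

$$u(x)=\pi^{-p}\int_{|z|^2<1-|x|^2}W(x,z)\,dz,\qquad(\gamma-\Delta)W=Tf,\quad W\in H^1_0(\widetilde B),\tag{13}$$

where $Tf(X)=Y(x)h(|X|^2)$.

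Let $f^\rho$ be the harmonic function in $B_\rho\subset\mathbb R^n$ that equals $f$ on $\partial B_\rho$. In our case $f^\rho=g(\rho^2)Y$. Since $Y(sx)=s^lY(x)$,

$$Tf(X)=\frac{4^{-p}}{(p-1)!}\int_0^1(1-s)^{p-1}s^{n/2-1}f^{\sqrt s|X|}(sx)\,ds .\tag{14}$$

This expression does not involve $Y$ or $l$. By linearity, (13) and (14) hold for every polynomial $f$. By the maximum principle and uniform approximation, they hold for every $f\in C(\overline B)$.

**Positivity.** Insert Poisson's formula in (14). We get $Tf(X)=\int_{|y|<|X|}T(X,y)f(y)\,dy$, where

$$T(X,y)=\frac{c_{n,p}}{|X|^n}\Big(1-\frac{|y|^2}{|X|^2}\Big)^{p-1}\frac{1-|x|^2|y|^2/|X|^4}{\big(1-2x\cdot y/|X|^2+|x|^2|y|^2/|X|^4\big)^{n/2}}>0 .$$

The Dirichlet Green function of $\gamma-\Delta$ on $\widetilde B$ is $\int_0^\infty e^{-\gamma\tau}P_\tau\,d\tau$, where $P_\tau>0$ is the Dirichlet heat kernel. For $\gamma>-\Lambda$ it is positive and decreasing in $\gamma$.

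By (13), $G$ therefore agrees almost everywhere with a composition of kernels that is positive, lower semicontinuous and nonincreasing in $\gamma$. Since $G$ is continuous off the diagonal, it is positive and nonincreasing in $\gamma$ there.

**Sharpness.** At $\gamma=-\Lambda$, take $Y=1$ and let $W$ be the first eigenfunction of $\widetilde B$. By (12), this gives a nonzero solution with $f=0$.

For $\gamma$ slightly below $-\Lambda$, the construction still applies to $f=1$, and $T1$ is a positive constant $c$. Let $(\Lambda_i,e_i)$ be the orthonormal Dirichlet eigenpairs of $\widetilde B$. Then

$$\pi^p\int_Bu=\int_{\widetilde B}W=c\sum_i\frac{\langle1,e_i\rangle^2}{\Lambda_i+\gamma}\to-\infty\quad\text{as }\gamma\uparrow-\Lambda .\qquad∎$$

## 8. Proof of Proposition 4

Duffin [5] showed that the clamped biharmonic Green function of the strip $S=\mathbb R\times(-1,1)$ changes sign. So there is $0\le f\in C_c^\infty(S)$ for which the solution $u\in H_0^2(S)$ of $\Delta^2u=f$ is negative somewhere.

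Let bounded domains $\Omega_k$ converge to $S$ in the sense of §2, and let $0\le\gamma_k\to0$. By (3), the solutions $u_k$ of (1) with load $f$ have bounded energy. Every local weak limit vanishes outside $S$ and has second derivatives in $L^2$. It therefore lies in $H_0^2(S)$ and equals $u$. Hence **$(\Omega_k,\gamma_k)$ is not positivity preserving for large $k$.**

*Part 1.* Suppose that triangles with an angle tending to $0$ were positivity preserving for some tensions $\gamma_k\ge0$. Choose a point on the bisector of that angle, at distance $r_k$ from the two adjacent sides. Take it so close to the vertex that $r_k^2\gamma_k\to0$ and the third side is at distance at least $kr_k$. Centre at this point, rotate, and dilate by $1/r_k$. The domains converge to $S$ and the tensions become $r_k^2\gamma_k\to0$, a contradiction.

*Part 2.* Let $\Omega_k$ be the open $1$-neighbourhood of the segment $[-k,k]\times\{0\}$. It has interior and exterior tangent balls of radius $1$, and $\Omega_k\to S$. So for some $k$, no $\gamma\in[0,1/k]$ makes (1) positivity preserving on $\Omega_k$. Dilate this domain by $\rho$ and take $c=1/k$. ∎

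## References

1. M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987), 803–847.
2. H. Ben Omrane, S. Khenissy, *Positivity preserving results for a biharmonic equation under Dirichlet boundary conditions*, Opuscula Math. 34 (2014), 601–608.
3. T. Boggio, *Sulle funzioni di Green d'ordine m*, Rend. Circ. Mat. Palermo 20 (1905), 97–135.
4. D. Cassani, A. Tarsia, *Maximum principle for higher order operators in general domains*, Adv. Nonlinear Anal. 11 (2022), 655–671.
5. R. J. Duffin, *On a question of Hadamard concerning super-biharmonic functions*, J. Math. and Phys. 27 (1948), 253–258.
6. S. Eichmann, *Optimal shapes for positivity preserving*, arXiv:2402.16575.
7. S. Eichmann, R. M. Schätzle, *Positivity for the clamped plate equation under high tension*, Ann. Mat. Pura Appl. 201 (2022), 2001–2020.
8. P. R. Garabedian, *A partial differential equation arising in conformal mapping*, Pacific J. Math. 1 (1951), 485–524.
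9. D. Gérard-Varet, T. Paul, *Remarks on boundary layer expansions*, arXiv preprint, June 2006.
10. H.-Ch. Grunau, *Positivity, change of sign and buckling eigenvalues in a one-dimensional fourth order model problem*, Adv. Differential Equations 7 (2002), 177–196.
11. H.-Ch. Grunau, F. Robert, *Positivity and almost positivity of biharmonic Green's functions under Dirichlet boundary conditions*, Arch. Ration. Mech. Anal. 195 (2010), 865–898.
12. H.-Ch. Grunau, G. Sweers, *Positivity for equations involving polyharmonic operators with Dirichlet boundary conditions*, Math. Ann. 307 (1997), 589–626.
13. Ph. Laurençot, Ch. Walker, *Sign-preserving property for some fourth-order elliptic operators in one dimension or in radial symmetry*, J. Anal. Math. 127 (2015), 69–89.
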